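\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=15cm,textheight=22cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}

\title[Two normalized solutions: a short proof]{Two normalized solutions for the NLS equation with combined nonlinearities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Soave's theorem on the problem
\[
-\Delta u=\lambda u+\mu|u|^{q-2}u+|u|^{p-2}u\quad\text{in $\R^N$},\qquad \int_{\R^N}|u|^2=a^2,
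\]
with $\mu>0$ and $2<q<2+4/N<p<2^*$: there exist a ground state, which is a local minimizer of the energy, and a second positive solution of mountain pass type. The proof covers every $N\ge1$ and the whole original range of $a$ and $\mu$. Both solutions come from one rescaling lemma, modeled on Weinstein's treatment of the Gagliardo--Nirenberg inequality. We use no Palais--Smale sequence, minimax principle, Pohozaev manifold or subadditivity inequality.
\end{abstract}

\maketitle

\section{Introduction}

The Schr\"odinger equation with two power nonlinearities
\[
i\psi_t+\Delta\psi+|\psi|^{p-2}\psi+\mu|\psi|^{q-2}\psi=0\qquad\text{in $\R^N$},
\]
whose systematic study goes back to T.~Tao, M.~Visan and X.~Zhang \cite{TVZ}, preserves the \emph{mass} $\int|\psi|^2$ and the \emph{energy}
\[
E(\psi)=\int_{\R^N}\Big(\frac12|\nabla \psi|^2-\frac{\mu}{q}|\psi|^q-\frac1p|\psi|^p\Big).
\]
We take $\mu>0$ and $2<q<p<2^*$, where $2^*$ stands for $2N/(N-2)$ when $N\ge3$ and for $+\infty$ when $N=1,2$. A standing wave $e^{-i\lambda t}u(x)$ of mass $a^2$ corresponds to a solution of
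\begin{equation}\label{eq}
-\Delta u=\lambda u+\mu|u|^{q-2}u+|u|^{p-2}u\qquad\text{in $\R^N$}
\end{equation}
lying on the sphere
\[
S_a:=\Big\{u\in H^1(\R^N,\C):\ \int_{\R^N}|u|^2=a^2\Big\}.
\]
These \emph{normalized solutions} are the critical points of the $C^1$ functional $E|_{S_a}$, and $\lambda\in\R$ is their Lagrange multiplier.

\begin{definition}
A \emph{ground state} is a critical point of $E|_{S_a}$ whose energy does not exceed that of any other critical point of $E|_{S_a}$.
\end{definition}

The shape of $E|_{S_a}$ depends on the position of the exponents relative to $\bar p:=2+4/N$. When $p>\bar p$ the energy has no lower bound on $S_a$. The case $\bar p<q<p$ was treated by L.~Jeanjean \cite{Je}. The mixed case $q<\bar p<p$ is the subject of the central result of N.~Soave's paper \cite[Theorem 1.3]{So}, and our purpose is to give a simple proof of that result.

\subsection{Main results}

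For $r\in(2,2^*)$ let $\gamma_r:=N(r-2)/(2r)\in(0,1)$, and let $C_{N,r}$ be the optimal constant in the Gagliardo--Nirenberg inequality \eqref{GN}. We abbreviate
\[
\alpha:=q\gamma_q,\qquad \beta:=p\gamma_p,
\]
so that $2<q<\bar p<p$ means $0<\alpha<2<\beta$.

\begin{theorem}[Soave]\label{thm: main}
Let $N\ge1$ and $2<q<\bar p<p<2^*$, and let $a,\mu>0$ satisfy
\begin{equation}\label{cond}
\big(\mu a^{(1-\gamma_q)q}\big)^{\beta-2}\big(a^{(1-\gamma_p)p}\big)^{2-\alpha}
<\Big(\frac{p(2-\alpha)}{2C_{N,p}^p(\beta-\alpha)}\Big)^{2-\alpha}
\Big(\frac{q(\beta-2)}{2C_{N,q}^q(\beta-\alpha)}\Big)^{\beta-2}.
\end{equation}
Then there is $R>0$ such that, with $A:=\{u\in S_a:\ |\nabla u|_2<R\}$:
\begin{itemize}
\item[$i$)] The level $m:=\inf_AE$ is negative and is attained at some $\tilde u\in A$. This function is a ground state, and every ground state lies in $A$ and minimizes $E$ there.
\item[$ii$)] $E|_{S_a}$ has a critical point $\hat u$ at the mountain pass level:
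\begin{equation}\label{mp}
E(\hat u)=\min_{g\in\Gamma}\max_{\tau\in[0,1]}E(g(\tau))>0>m,
\end{equation}
where $\Gamma$ is the set of continuous paths $g:[0,1]\to S_a$ going from $\{E\le0\}\cap A$ to $\{E\le0\}\setminus A$.
\item[$iii$)] The functions $\tilde u$ and $\hat u$ are positive, radial and radially decreasing, and they solve \eqref{eq} with multipliers $\tilde\lambda,\hat\lambda<0$.
\end{itemize}
\end{theorem}

The two levels are exactly those of \cite{So}; see Remark \ref{rem: levels}. With a few more lines, the argument also gives \cite[Theorem 1.6]{So}, where the lower power is $L^2$-critical.

\begin{theorem}[Soave]\label{thm: crit}
Let $N\ge1$ and $q=\bar p<p<2^*$, and let $a,\mu>0$ satisfy $\mu a^{4/N}<\bar p/(2C_{N,\bar p}^{\bar p})$. Then there is a positive radial ground state, with positive energy and negative multiplier.
\end{theorem}

The original proof of Theorem \ref{thm: main} splits the Pohozaev set into three parts $\cP_+,\cP_0,\cP_-$ and shows that $\cP_0$ is empty. It then builds two special Palais--Smale sequences, one by Ekeland's principle, the other by applying Ghoussoub's minimax theorem to the augmented functional of \cite{Je}. Their convergence is obtained by controlling approximate Lagrange multipliers. Dimension one needs a separate argument, based on Coron's theorem on the continuity of rearrangement.

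Several alternatives have appeared since. S.~Chen and X.~Tang \cite{CT} construct Palais--Smale sequences from a deformation lemma in place of Ghoussoub's theorem. For $p=2^*$, J.~Wei and Y.~Wu \cite{WW} and T.~Liu and Y.~Wu \cite{LW} minimize on parts of the Pohozaev set. The direct approach closest to ours is that of B.~Bieganowski, P.~d'Avenia and J.~Schino \cite{BDS}, who treat general nonlinearities for $N\ge3$ and, following \cite{BM}, relax the constraint to $|u|_2\le a$. Their local minimizer comes from strict subadditivity and the lemmas of Lions and Brezis--Lieb. Their second solution, for small mass, is a minimizer on the relaxed version of $\cP_-$, which must then be shown to solve the equation and to have full mass. A different direct method, for two $L^2$-subcritical powers of opposite signs, is given in \cite{BeMa}.

Our proof rests on two observations. First, if a sequence has \emph{both} $|u|_2$ and $|\nabla u|_2$ fixed, then any loss of these norms in the weak limit can be repaired by a rescaling $u\mapsto b\,u(c\,\cdot)$, and this rescaling increases the $L^q$ and the $L^p$ norm simultaneously. It therefore lowers the energy along a whole orbit of mass-preserving dilations, and we never have to prove that a minimizing sequence converges in $H^1$ or keeps its mass. Second, along each such orbit the quotient $E(u)/|\nabla u|_2^2$ is concave in the logarithm of the dilation factor. This supplies all the geometry we need.

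Several ingredients are borrowed. Normalizing two norms and then symmetrizing is M.~Weinstein's device \cite{We} for a single power. The dilation orbits and the lower bound \eqref{h} are taken from \cite{Je,So}. Minimizing the maximum of the energy over an orbit is the classical fibering method, used for normalized solutions in \cite{BS,JLu}. Working with one barrier $|\nabla u|_2=R$, and sorting the critical points on an orbit by the sign of their energy, are ideas from \cite{JJLV,JLe}.

\begin{remark}
The rescaling argument requires focusing, Sobolev subcritical powers. It does not replace the methods above for general nonlinearities, for $\mu<0$ or for $p=2^*$, and we do not discuss the dynamical results of \cite{So}.
\end{remark}

Section \ref{sec: pre} lists the classical facts we use, and Section \ref{sec: comp} contains the rescaling lemma. Theorems \ref{thm: main} and \ref{thm: crit} are proved in Sections \ref{sec: sub} and \ref{sec: crit}.

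\medskip

As for notation, $|\cdot|_r$ is the norm of $L^r(\R^N)$, and $H:=H^1(\R^N,\C)$ is regarded as a real Hilbert space. We call a function \emph{symmetric decreasing} if it is nonnegative, radial and nonincreasing in $|x|$.

\section{Preliminaries}\label{sec: pre}

\subsection*{Two classical inequalities}
For $r\in(2,2^*)$ and $u\in H$, the Gagliardo--Nirenberg inequality (see \cite{We}) states that
\begin{equation}\label{GN}
|u|_r\le C_{N,r}|\nabla u|_2^{\gamma_r}|u|_2^{1-\gamma_r}.
\end{equation}
The Schwarz rearrangement $|u|^*$ is symmetric decreasing, has the same Lebesgue norms as $u$, and satisfies the P\'olya--Szeg\H{o} inequality $|\nabla|u|^*|_2\le|\nabla u|_2$; see \cite[Sections 3.3, 6.17 and 7.17]{LL}.

\subsection*{Dilations}
For $s\in\R$ and $u\in S_a$ set $(s\star u)(x):=e^{Ns/2}u(e^sx)$. This defines a continuous action of $\R$ on $S_a$, with $|\nabla(s\star u)|_2=e^s|\nabla u|_2$ and
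\begin{equation}\label{Psi}
\Psi_u(s):=E(s\star u)=\frac{e^{2s}}2|\nabla u|_2^2-\frac{\mu e^{\alpha s}}q|u|_q^q-\frac{e^{\beta s}}p|u|_p^p .
\end{equation}
By this formula, $\Psi_u(s)$ and $\Psi_u'(s)$ are $C^1$ functions of $(s,u)\in\R\times S_a$.

\subsection*{Pohozaev identity}
Let $u\in S_a$ solve \eqref{eq}. Since $p<2^*$, elliptic regularity gives $u\in C^2$. With $G:=\frac\lambda2|u|^2+\frac\mu q|u|^q+\frac1p|u|^p$, we have the classical identities (cf.\ \cite{BL})
\[
|\nabla u|_2^2=\lambda a^2+\mu|u|_q^q+|u|_p^p,\qquad \frac{N-2}2|\nabla u|_2^2=N\int_{\R^N}G .
\]
The first is \eqref{eq} tested with $u$. For the second, in any dimension, note that the field $X:=\mathrm{Re}\big((x\cdot\nabla\bar u)\nabla u\big)-x\big(\frac12|\nabla u|^2-G\big)$ has divergence $NG-\frac{N-2}2|\nabla u|^2$, whose integral vanishes because $X/|x|\in L^1$. Eliminating $\lambda$ gives $|\nabla u|_2^2=\mu\gamma_q|u|_q^q+\gamma_p|u|_p^p$. Hence every critical point of $E|_{S_a}$ satisfies
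\begin{equation}\label{Poh}
\Psi_u'(0)=0\qquad\text{and}\qquad \lambda a^2=-\mu(1-\gamma_q)|u|_q^q-(1-\gamma_p)|u|_p^p<0 .
\end{equation}

\section{Rescaling of weak limits}\label{sec: comp}

For $R>0$, consider the set
\[
\Sigma:=\{v\in S_a:\ |\nabla v|_2=R\}.
\]
It is bounded in $H$, and each dilation orbit meets it exactly once: $s\star u\in\Sigma$ if and only if
\[
s=\ell_u:=\log(R/|\nabla u|_2).
\]
The next lemma holds for all $a,\mu,R>0$ and $2<q<p<2^*$. It is the only compactness argument in the paper.

\begin{lemma}\label{lem: comp}
For every sequence $\{v_n\}\subset\Sigma$ there is a symmetric decreasing $v\in\Sigma$ such that, along a subsequence,
\[
\Psi_v(s)\le\lim_{n\to\infty}\Psi_{v_n}(s_n)\qquad\text{whenever $s_n\to s\in\R$.}
\]
\end{lemma}

\begin{proof}
By \eqref{Psi}, it suffices to obtain $|v|_r\ge\lim_n|v_n|_r$ for $r=q$ and $r=p$.

The functions $w_n:=|v_n|^*$ satisfy $|w_n|_2=a$ and $|\nabla w_n|_2\le R$. Being symmetric decreasing, they obey $w_n(x)^2|B_1||x|^N\le a^2$, so that $\int_{|x|>\rho}w_n^r\le C\rho^{-N(r-2)/2}$ uniformly in $n$. By Rellich's theorem, a subsequence therefore converges strongly in $L^q\cap L^p$, and weakly in $H$, to a symmetric decreasing $w$. We have
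\[
|w|_2\le a,\qquad|\nabla w|_2\le R,\qquad |w|_r=\lim_n|v_n|_r\quad(r=q,p).
\]
If $w=0$, take for $v$ a centered Gaussian in $\Sigma$. Otherwise, multiply $w$ by $a/|w|_2$ and dilate the result onto $\Sigma$. This gives $v=b\,w(c\,\cdot)\in\Sigma$ with $b,c>0$. Such a rescaling multiplies both sides of \eqref{GN} by the same factor $bc^{-N/r}$. Since $0<\gamma_r<1$, we conclude that
\[
|v|_r=\Big(\frac{R}{|\nabla w|_2}\Big)^{\gamma_r}\Big(\frac{a}{|w|_2}\Big)^{1-\gamma_r}|w|_r\ \ge\ |w|_r\qquad(r=q,p).\qedhere
\]
\end{proof}

\section{Two solutions for an $L^2$-subcritical lower order term}\label{sec: sub}

Throughout this section the hypotheses of Theorem \ref{thm: main} are in force. Assumption \eqref{cond} serves only to choose $R$.

\begin{lemma}\label{lem: barrier}
There is $R>0$ such that $\inf_\Sigma E>0$.
\end{lemma}

\begin{proof}
Let $c_q:=\frac\mu qC_{N,q}^qa^{(1-\gamma_q)q}$ and $c_p:=\frac1pC_{N,p}^pa^{(1-\gamma_p)p}$. By \eqref{GN}, on $S_a$ we have
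\begin{equation}\label{h}
E(u)\ge h(|\nabla u|_2),\qquad h(t):=t^2\Big(\frac12-c_qt^{\alpha-2}-c_pt^{\beta-2}\Big).
\end{equation}
With $\theta:=\frac{\beta-2}{\beta-\alpha}\in(0,1)$, assumption \eqref{cond} reads
\[
\Big(\frac{2c_q}{\theta}\Big)^{\beta-2}\Big(\frac{2c_p}{1-\theta}\Big)^{2-\alpha}<1 .
\]
Define $R$ by $c_pR^{\beta-2}=(1-\theta)/2$. The last inequality becomes $c_qR^{\alpha-2}<\theta/2$, and so $h(R)>0$.
\end{proof}

We fix this $R$. Note that $u\in A$ if and only if $\ell_u>0$.

\begin{lemma}\label{lem: fiber}
For every $u\in S_a$, the set $I_u:=\{s:\Psi_u(s)>0\}$ is a bounded open interval containing $\ell_u$. Moreover:
\begin{itemize}
\item[1)] $\Psi_u$ has exactly one critical point $t_u$ in $I_u$, namely its global maximum point.
\item[2)] Any other critical point of $\Psi_u$ lies to the left of $I_u$.
\item[3)] $t_u$ is a $C^1$ function of $u\in S_a$.
\end{itemize}
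\end{lemma}

\begin{proof}
The function
\[
\varphi(s):=e^{-2s}\Psi_u(s)=\frac12|\nabla u|_2^2-\frac\mu qe^{(\alpha-2)s}|u|_q^q-\frac1pe^{(\beta-2)s}|u|_p^p
\]
satisfies $\varphi''<0$ and $\varphi(\pm\infty)=-\infty$, and $\varphi(\ell_u)>0$ by Lemma \ref{lem: barrier}. This proves the claim about $I_u$.

On $I_u$ we have $(\log\Psi_u)''=\varphi''/\varphi-(\varphi'/\varphi)^2<0$. This gives (1), and also $\Psi_u''(t_u)<0$.

For $s\ge\sup I_u$ we have $\varphi(s)\le0$ and, by concavity, $\varphi'(s)<0$. Thus $\Psi_u'=e^{2s}(2\varphi+\varphi')<0$ there, which gives (2).

Since $\Psi_u''(t_u)\ne0$, the implicit function theorem continues $t_u$ to a critical point of $\Psi_z$ that is a $C^1$ function of $z\in S_a$ near $u$. Its level stays positive, so it equals $t_z$ by (1). This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}: the ground state]
For $v\in\Sigma$ and $s\ll-1$ we have $s\star v\in A$ and $\Psi_v(s)<0$, so $m<0$. Write a minimizing sequence for $m$ as $s_n\star v_n$, with $v_n\in\Sigma$ and $s_n<0$. As $s\to-\infty$, $\Psi_v(s)\to0$ uniformly for $v\in\Sigma$. Hence $\{s_n\}$ is bounded, and we may assume that $s_n\to s\le0$. Lemma \ref{lem: comp} provides a symmetric decreasing $v\in\Sigma$ with
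\[
E(s\star v)\le m<0 .
\]
Since $E(v)>0$, we have $s\neq0$. Thus $\tilde u:=s\star v$ lies in the relatively open set $A$ and minimizes $E$ there. In particular it is a critical point of $E|_{S_a}$.

Let now $u$ be any critical point of $E|_{S_a}$ with $E(u)\le0$. By \eqref{Poh}, $0$ is a critical point of $\Psi_u$, and it is not in $I_u$. Lemma \ref{lem: fiber}(2) gives $0<\ell_u$, that is $u\in A$, and so $E(u)\ge m$. Therefore $\tilde u$ is a ground state, and every ground state lies in $A$ and has energy $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}: the second critical point]
The functional
\[
J(u):=\max_{s\in\R}\Psi_u(s)=\Psi_u(t_u)
\]
is of class $C^1$ on $S_a$ and is constant on dilation orbits. Hence
\[
\sigma:=\inf_{S_a}J=\inf_\Sigma J\ge\inf_\Sigma E>0 .
\]
Apply Lemma \ref{lem: comp} to a sequence $\{v_n\}\subset\Sigma$ with $J(v_n)\to\sigma$. The resulting $v$ satisfies $\Psi_v(s)\le\lim_n\Psi_{v_n}(s)\le\sigma$ for every $s$, so $J(v)=\sigma$. Then $\hat u:=t_v\star v$ minimizes $J$ as well, with $t_{\hat u}=0$ and $E(\hat u)=\sigma$.

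We differentiate $J(u)=\Psi_u(t_u)$ at $\hat u$. The term containing the derivative of $t_u$ vanishes because $\Psi_{\hat u}'(0)=0$. Since $\Psi_u(0)=E(u)$, what remains is
\[
dE|_{S_a}(\hat u)=dJ(\hat u)=0 .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm: main}]
We check \eqref{mp}. If $E(u)\le0$, the interval $I_u$ contains $t_u$ and $\ell_u$ but not $0$, so $t_u$ and $\ell_u$ are nonzero and have the same sign. For $g\in\Gamma$ this gives $t_{g(0)}>0>t_{g(1)}$. Hence $t_{g(\tau)}=0$ for some $\tau$, and there
\[
E(g(\tau))=J(g(\tau))\ge\sigma .
\]
On the other hand, for large $L$ the path $\tau\mapsto\big((2\tau-1)L\big)\star\hat u$ belongs to $\Gamma$, and the maximum of $E$ along it is $\sigma$. This completes ($ii$).

For ($iii$), let $u$ be $\tilde u$ or $\hat u$. By construction $u$ is symmetric decreasing, and its multiplier is negative by \eqref{Poh}. As $-\Delta u-\lambda u\ge0$, the strong maximum principle gives $u>0$. The decrease is in fact strict: the radial derivative $u'\le0$ solves a linear homogeneous second order ODE on $(0,+\infty)$, so a zero of $u'$ there would be a double zero and would force $u'\equiv0$.
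\end{proof}

\begin{remark}\label{rem: levels}
The radius and the class of paths used in \cite{So} differ slightly from ours, but they give the same levels.

The radius in \cite{So} is the first positive zero $R_0<R$ of $h$. Since $e^{-2s}h(e^s)$ is concave, $h\ge0$ on $[R_0,R]$. By \eqref{h}, replacing $R$ with $R_0$ changes neither $m$ nor its minimizers.

The paths in \cite{So} amount to paths of real radial functions going from $\cP_+$ to $\{E\le2m\}$, where
\[
\cP_\pm:=\{u\in S_a:\ \Psi_u'(0)=0,\ \pm\Psi_u''(0)>0\}.
\]
They belong to $\Gamma$: indeed $\cP_+\subset\{E\le0\}\cap A$ by Lemma \ref{lem: fiber}, and $E\ge m>2m$ on $A$. Conversely, each $\Psi_u$ has a critical point to the left of $I_u$, because $\Psi_u(-\infty)=0^-$. At any such point $s_0$ we have $\Psi_u''(s_0)>0$, because $e^{-2s}\Psi_u'(s)$ is strictly concave and vanishes at $s_0$ and at $t_u>s_0$. So the orbit of $\hat u$ contains a path from $\cP_+$ to $\{E\le 2m\}$, and the minimax level of \cite{So} equals $\sigma$. The same observation shows that $\cP_-=\{u\in S_a:t_u=0\}$. Thus $\hat u$ minimizes $E$ on all of $\cP_-$, with no symmetry restriction.
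\end{remark}

\section{Ground states for an $L^2$-critical lower order term}\label{sec: crit}

\begin{proof}[Proof of Theorem \ref{thm: crit}]
Now $\alpha=2$, and the hypothesis says that $c_q<1/2$ in \eqref{h}. Hence $\inf_\Sigma E>0$ for small $R$. Moreover, by \eqref{GN},
\[
\Psi_u(s)=K(u)e^{2s}-\frac{e^{\beta s}}p|u|_p^p,\qquad K(u):=\frac12|\nabla u|_2^2-\frac\mu q|u|_q^q>0 .
\]
The only critical point of $\Psi_u$ is its maximum point $t_u$. It is given by $e^{(\beta-2)t_u}=2K(u)/(\gamma_p|u|_p^p)$, and so is a $C^1$ function of $u$. The construction of the second critical point in Section \ref{sec: sub} therefore applies unchanged, and yields a symmetric decreasing critical point $\hat u$ with $E(\hat u)=\min_{S_a}J>0$. As before, $\hat u$ is positive and its multiplier is negative. By \eqref{Poh}, every critical point $u$ of $E|_{S_a}$ has $t_u=0$, whence $E(u)=J(u)\ge E(\hat u)$. Thus $\hat u$ is a ground state.
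\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} T.~Bartsch and N.~Soave, \emph{Multiple normalized solutions for a competing system of Schr\"odinger equations}, Calc. Var. Partial Differential Equations 58 (2019), Paper No.~22.

\bibitem{BeMa} J.~Bellazzini and P.~Majer, \emph{An alternative variational approach to constrained critical points for nonlinear Schr\"odinger equations with combined nonlinearities}, arXiv:2610.37814.

\bibitem{BL} H.~Berestycki and P.-L.~Lions, \emph{Nonlinear scalar field equations. I. Existence of a ground state}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BDS} B.~Bieganowski, P.~d'Avenia and J.~Schino, \emph{Existence and dynamics of normalized solutions to Schr\"odinger equations with generic double-behaviour nonlinearities}, arXiv:2405.05194.

\bibitem{BM} B.~Bieganowski and J.~Mederski, \emph{Normalized ground states of the nonlinear Schr\"odinger equation with at least mass critical growth}, J. Funct. Anal. 280 (2021), 108989.

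\bibitem{CT} S.~Chen and X.~Tang, \emph{New approaches for Schr\"odinger equations with prescribed mass: the Sobolev subcritical case and the Sobolev critical case with mixed dispersion}, arXiv:2210.14503.

\bibitem{Je} L.~Jeanjean, \emph{Existence of solutions with prescribed norm for semilinear elliptic equations}, Nonlinear Anal. 28 (1997), 1633--1659.

\bibitem{JJLV} L.~Jeanjean, J.~Jendrej, T.~T.~Le and N.~Visciglia, \emph{Orbital stability of ground states for a Sobolev critical Schr\"odinger equation}, J. Math. Pures Appl. 164 (2022), 158--179.

\bibitem{JLe} L.~Jeanjean and T.~T.~Le, \emph{Multiple normalized solutions for a Sobolev critical Schr\"odinger equation}, Math. Ann. 384 (2022), 101--134.

\bibitem{JLu} L.~Jeanjean and S.-S.~Lu, \emph{A mass supercritical problem revisited}, Calc. Var. Partial Differential Equations 59 (2020), Paper No.~174.

\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, second edition, Graduate Studies in Mathematics 14, American Mathematical Society, 2001.

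\bibitem{LW} T.~Liu and Y.~Wu, \emph{Extremal values of $L^2$-Pohozaev manifolds and their applications}, arXiv:2412.00633.

\bibitem{So} N.~Soave, \emph{Normalized ground states for the NLS equation with combined nonlinearities}, J. Differential Equations 269 (2020), 6941--6987; arXiv:1811.00826.

\bibitem{TVZ} T.~Tao, M.~Visan and X.~Zhang, \emph{The nonlinear Schr\"odinger equation with combined power-type nonlinearities}, Comm. Partial Differential Equations 32 (2007), 1281--1343.

\bibitem{WW} J.~Wei and Y.~Wu, \emph{Normalized solutions for Schr\"odinger equations with critical Sobolev exponent and mixed nonlinearities}, J. Funct. Anal. 283 (2022), 109574.

\bibitem{We} M.~I.~Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\end{thebibliography}

\end{document}
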